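\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Pion and kaon electroproduction at a single beam energy.\\
Separation of $\sigma_L$, $\sigma_T$ and transversity effects.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the large transverse cross section predicted by the handbag approach for pseudoscalar mesons can be determined without a Rosenbluth separation. Ten structure functions are accessible with an unpolarized beam of one energy and either target or recoil polarization. We show that, outside an explicit degenerate set, they give $\sigma_L$ and $\sigma_T$ in closed form up to a fourfold ambiguity. Only one-photon exchange and parity are used. Four different solutions do occur, and none of the ten functions can be omitted. The beam-spin asymmetry generically selects one solution. So does the spin structure of the handbag model, in which the convolutions of $H_T$, $\bar E_T$, $\widetilde H$ and $\widetilde E$, with their relative phases, follow from two quadratic equations.
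\end{abstract}

\section{Introduction}

We consider exclusive leptoproduction of a pseudoscalar meson. At large $Q^2$ the amplitudes for longitudinal photons factorize and probe the generalized parton distributions (GPDs) $\widetilde H$ and $\widetilde E$ \cite{fact}. In Goloskokov's report \cite{gol}, based on the model \cite{gk}, twist-3 terms with the transversity GPDs $H_T$ and $\bar E_T$ make $\sigma_T$ much larger than $\sigma_L$ in most channels at HERMES and COMPASS energies (see also \cite{agl}). The report identifies the separation of $\sigma_L$ and $\sigma_T$ as the decisive test. Since then three-parton terms have been added to the twist-3 amplitude \cite{dkps}, and the longitudinal amplitude has been computed to two loops \cite{nnlo}.

A Rosenbluth separation has confirmed transverse dominance for the $\pi^0$ at JLab energies \cite{halla}. At high energy the photon polarization parameter $\eps$ is too close to one for this method. COMPASS, with $\langle\eps\rangle=0.997$, finds the central values $\sigma_T+\eps\sigma_L=6.7$ and $\sigma_{TT}=-4.4$ nb/GeV$^2$ \cite{compass}. The inequality $\sigma_T\ge|\sigma_{TT}|$ then gives $\sigma_L/\sigma_T\lesssim0.5$, but leaves the leading-twist cross section undetermined.

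Polarization has been applied to this problem in several ways. Positivity gives bounds \cite{dmi,ds}. Double-spin observables give $\sigma_L/\sigma_T$ when the meson is collinear with the photon \cite{par}. The complete-experiment analysis of \cite{ddg}, as described in \cite{tiator}, starts from separated structure functions. The work closest to ours is that of Tiator et al.\ \cite{tiator}. They obtain the longitudinal amplitudes from interference terms, with a polarized beam, and they avoid the Rosenbluth separation when the partial-wave series is truncated. For meson pairs, $\sigma_L/\sigma_T$ has recently been obtained either from Regge factorization or from beam, target and recoil polarization together \cite{leahy}. Every term that depends on the beam helicity carries a factor $\sqrt{1-\eps}$.

In this paper we give a separation at general production angle that needs no beam polarization, no truncation and no dynamical assumption. It holds for any single $\eps$ with $0<\eps\le1$. The azimuthal distribution is converted to the form $T^\dagger T$ with a $2\times2$ matrix $T$, which is then recovered from the zeros of its determinant. Conjugation of zeros is a familiar source of ambiguities in partial-wave analysis \cite{zeros}, and factorizations of this type are the subject of the matrix Fej\'er--Riesz theorem \cite{fr}. We apply these ideas to the azimuth, in which the amplitude is exactly a trigonometric polynomial. All steps are derived below.

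We then solve for the GPD convolutions of the handbag model. Their extraction in \cite{kub} neglected $\sigma_L$ and gave the moduli of the two transversity terms. Finally we treat $K^+\Lambda$ production, where no polarized target is needed either.

\section{Leptoproduction amplitudes from spin asymmetries}

We work at fixed $Q^2$, $W$ and $t$, in one-photon exchange and with the lepton mass neglected. We write $\sigma$ for $d\sigma/dt$ and absorb the phase-space factor in the helicity amplitudes $\M_{0\nu',\mu\nu}$. Here $\mu$, $\nu$ and $\nu'$ refer to the photon, the target and the final baryon. Parity gives
\[
\M_{0\,-\nu',-\mu\,-\nu}=-(-1)^{\mu-\nu+\nu'}\M_{0\nu',\mu\nu}
\]
and leaves six amplitudes. We use the combinations
\begin{align}
N&=\frac{\M_{0+,++}+\M_{0+,-+}}{\sqrt2},&
U&=\frac{\M_{0+,++}-\M_{0+,-+}}{\sqrt2},\nonumber\\
H_\pm&=\frac{\M_{0-,++}\pm\M_{0-,-+}}{\sqrt2},&
L_z&=\sqrt\eps\,\M_{0+,0+},\quad L_x=\sqrt\eps\,\M_{0-,0+}.
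\end{align}
Let $A_\mu$ be the matrix with elements $\M_{0\nu',\mu\nu}$. For linear photon polarization put $A_x=-(A_+-A_-)/\sqrt2$ and $A_y=-i(A_++A_-)/\sqrt2$. In terms of Pauli matrices $\tau_i$,
\begin{equation}\label{A}
A_x=-U\tau_z-H_-\tau_x,\quad A_y=-iN-H_+\tau_y,\quad
\sqrt\eps A_0=L_z\tau_z+L_x\tau_x .
\end{equation}

Let $\phi$ be the angle between the lepton and hadron planes, and put $c=\cos\phi$, $s=\sin\phi$ and $A_\phi=cA_x+sA_y$. The target density matrix is $(1+\vec S\cdot\vec\tau)/2$, with
\[
\vec S=\big(S_T\cos(\phi-\phi_S),\,S_T\sin(\phi-\phi_S),\,S_L\big).
\]
For an unpolarized beam, $2\pi\,d\sigma/d\phi$ is the expectation value of
\begin{equation}\label{Oe}
\Omega_\eps=B+\eps A_0^\dagger A_0
+\sqrt{\tfrac12\eps(1+\eps)}\,\big(A_\phi^\dagger A_0+A_0^\dagger A_\phi\big)
+\eps\big(A_\phi^\dagger A_\phi-B\big),
\end{equation}
where $B=(A_x^\dagger A_x+A_y^\dagger A_y)/2$. This is the standard cross section, Eq.~(29) of \cite{ds}, in matrix form. It contains ten structure functions:
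\begin{align}\label{xs}
2\pi\frac{d\sigma}{d\phi}={}&\sigma_U+v\sigma_{LT}\cos\phi+\eps\sigma_{TT}\cos2\phi
+S_L\big[v\lambda_1\sin\phi+\eps\lambda_2\sin2\phi\big]\nonumber\\
&+S_T\big[n_0\sin(\phi-\phi_S)+v n_1^-\sin\phi_S+v n_1^+\sin(2\phi-\phi_S)\nonumber\\
&\qquad\quad+\eps n_2^-\sin(\phi+\phi_S)+\eps n_2^+\sin(3\phi-\phi_S)\big].
\end{align}
Here $\sigma_U=\sigma_T+\eps\sigma_L$ and $v=\sqrt{2\eps(1+\eps)}$. The $\lambda$'s and $n$'s are given by the moments of $A_{UL}$ and $A_{UT}$. The spin refers to the photon direction; the conversion from targets polarized along and across the beam is given in \cite{ds}.

\paragraph{Reduction to polynomials.}
The last two terms of (\ref{Oe}) are the first and second harmonics in $\phi$. Multiply the first harmonic by $\sqrt{2/(1+\eps)}$ and divide the second by $\eps$. This operation uses measured quantities only, and it turns $\Omega_\eps$ into
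\begin{equation}\label{TT}
\Omega=\Omega_0+\vec\Omega\cdot\vec\tau=T^\dagger T,\qquad T=A_\phi+\sqrt\eps A_0 .
\end{equation}
We quantize the spins along the normal to the hadron plane, with the states $|1\rangle=(1,i)/\sqrt2$ and $|2\rangle=(1,-i)/\sqrt2$. With the columns ordered as $1,2$ and the rows as $2,1$, Eq.~(\ref{A}) gives
\begin{equation}\label{T}
T=\begin{pmatrix}F_1&sY_1\\ sY_2&F_2\end{pmatrix},\qquad F_j=X_jc+Z_j,
\end{equation}
where
\begin{equation}\label{XYZ}
X_{1,2}=-U\mp iH_-,\qquad Y_{1,2}=\pm H_+-iN,\qquad Z_{1,2}=L_z\pm iL_x .
\end{equation}
The quantities to be found are
\begin{equation}\label{LT}
\eps\sigma_L=\tfrac12\big(|Z_1|^2+|Z_2|^2\big),\qquad
\sigma_T=\sigma_{TT}+\tfrac12\big(|Y_1|^2+|Y_2|^2\big).
\end{equation}

Write the elements of $\Omega$ in this basis as $a=\Omega_0+\Omega_y$, $b=\Omega_0-\Omega_y$ and $sh=\Omega_z-i\Omega_x$. With $r=2\sqrt\eps$ we read off from (\ref{xs})
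\begin{align}\label{data}
a,\,b&=\sigma_U\pm n_0+r\big[\sigma_{LT}\pm(n_1^+-n_1^-)\big]c
+\big[\sigma_{TT}\pm(n_2^+-n_2^-)\big](2c^2-1),\nonumber\\
h&=r\big[\lambda_1-i(n_1^++n_1^-)\big]+2\big[\lambda_2-i(n_2^++n_2^-)\big]c .
\end{align}
The data are thus equivalent to two real quadratic polynomials and one complex linear polynomial in $c$. A bar or dagger on a polynomial will act on its coefficients only, and $s^2$ stands for $1-c^2$. Equation (\ref{TT}) becomes
\begin{equation}\label{sys}
a=F_1\bar F_1+s^2|Y_2|^2,\quad b=F_2\bar F_2+s^2|Y_1|^2,\quad
h=\bar F_1Y_1+\bar Y_2F_2 .
\end{equation}
These are polynomial identities, so they also hold for unphysical $c$. Constant phases of the two rows of $T$ drop out of (\ref{LT}) and (\ref{sys}). We identify solutions that differ only by these phases. The determinant of (\ref{TT}) gives
\begin{equation}\label{Delta}
\Delta\equiv ab-s^2h\bar h=D\bar D,\qquad D=F_1F_2-s^2Y_1Y_2 .
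\end{equation}

Let $c_0$ be the zero of $h$. We regard $h,F_j$ as homogeneous forms of degree one and $a,b,D,s^2$ as forms of degree two. Thus $c_0=\infty$ if $h$ is a nonzero constant, and the value of a quadratic there is its $c^2$ coefficient. We call the data \emph{regular} if $h\not\equiv0$ and $a,b,h$ have no common zero on $\mathbb R\cup\{\infty\}$. It is enough that $c_0$ be non-real. This holds for almost all amplitudes, that is, outside a set of measure zero.

\paragraph{The separation.}
Our main result is the following.

\medskip\noindent
(A) \emph{Regular data can be reproduced by amplitudes if and only if $\sigma_U>\sigma_{TT}$ and $\Delta(c)\ge0$ for all real $c$. There is then exactly one solution for each polynomial $D$ with $D\bar D=\Delta$, taken up to a constant phase. Hence there are at most four solutions, and exactly four if $\Delta$ has four distinct zeros. To obtain the solution for a given $D$, form}
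\begin{equation}
K(c)=\begin{pmatrix}a&D\\ \bar D&b\end{pmatrix}
\end{equation}
\emph{and take a vector $e\ne0$ with $K(c_0)e=0$. The ratio $g=e^\dagger Ke/(h\bar h)$ is a positive constant, and}
\begin{equation}\label{sol}
\begin{pmatrix}Y_1\\ \bar Y_2\end{pmatrix}=\frac{e}{\sqrt g},\qquad
\begin{pmatrix}F_1\\ \bar F_2\end{pmatrix}=\frac{Ke}{\sqrt g\,h}.
\end{equation}
\emph{In particular,}
\begin{equation}\label{main}
\boxed{\ \sigma_T=\sigma_{TT}+\frac{e^\dagger e}{2g},\qquad
\eps\sigma_L=\sigma_U-\sigma_{TT}-\frac{e^\dagger e}{2g}\ }
\end{equation}
One may take $e=(D(c_0),-a(c_0))^T$ whenever this vector is nonzero.
\medskip

To prove (A), note first that the two conditions are necessary. The second follows from (\ref{Delta}). For the first, $h\not\equiv0$ and (\ref{sys}) give
\[
2(\sigma_U-\sigma_{TT})=a(0)+b(0)\ge|Y_1|^2+|Y_2|^2>0 .
\]
Now assume both conditions. The real zeros of $\Delta$ have even multiplicity. A factor $D$ takes half of each of them and one zero from each conjugate pair. Since $\deg\Delta\le4$, there are between one and four choices up to a phase, and four if there are four distinct zeros. If $\Delta\equiv0$, the only choice is $D=0$.

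Fix $D$. Then $\det K=s^2h\bar h$, so $K(c_0)$ is singular. It is not the zero matrix. For real or infinite $c_0$ this follows from regularity. For non-real $c_0$ the zero of $\det K$ is simple, whereas $K(c_0)=0$ would make it at least double. Hence $e$ is unique up to a factor.

For a vector $k=(k_1,k_2)^T$ put $k_\perp=(\bar k_2,-\bar k_1)^T$, so that $k_\perp^\dagger k=0$. With $k=(Y_1,\bar Y_2)^T$ and $f=(F_1,\bar F_2)^T$, the system (\ref{sys}) together with $\det T=D$ is equivalent to
\begin{equation}\label{Kf}
K=ff^\dagger+s^2k_\perp k_\perp^\dagger,\qquad f^\dagger k=h .
\end{equation}
It implies $Kk=hf$ and $k^\dagger Kk=h\bar h$. The first relation, taken at $c_0$, makes $k$ a multiple of $e$. The second fixes the modulus of the multiple, and then $f=Kk/h$. The remaining phase multiplies the two rows of $T$ by opposite phases. There is therefore at most one solution for this $D$.

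For existence we use the identity
\[
(e^\dagger Ke)\,K=(Ke)(Ke)^\dagger+(\det K)\,e_\perp e_\perp^\dagger ,
\]
which holds for every Hermitian $2\times2$ matrix, as is seen in a basis where $e\propto(1,0)^T$. Since $K(c_0)e=0$, we have $Ke=hf_e$ with $f_e$ linear in $c$. Therefore
\begin{equation}\label{GK}
(e^\dagger Ke)\,K=h\bar h\,\big(f_ef_e^\dagger+s^2e_\perp e_\perp^\dagger\big).
\end{equation}
Neither $K(c_0)$ nor $K(\bar c_0)=K(c_0)^\dagger$ vanishes, so $h\bar h$ divides $e^\dagger Ke$. Both are real forms of degree two, and their ratio $g$ is a real constant. Thus
\[
gK=f_ef_e^\dagger+s^2e_\perp e_\perp^\dagger .
\]
The trace at $c=0$ gives $2g(\sigma_U-\sigma_{TT})\ge e^\dagger e$, so $g>0$. The vectors $k=e/\sqrt g$ and $f=f_e/\sqrt g$ then obey the first equation in (\ref{Kf}). They obey the second because $h\,k^\dagger f=k^\dagger Kk=h\bar h$. Equation (\ref{main}) follows from (\ref{LT}), and (A) is proved.

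Suppose the data are admissible and regular, and $\Delta$ has four distinct zeros. These zeros are non-real and simple, so the same conditions hold for all nearby data. The construction then gives four solutions that are real-analytic in the ten structure functions. Small experimental errors propagate linearly. For smooth structure functions, assigning a bin average to the centroid of the bin causes an error of second order in the bin size. The sensitivity can become large when zeros of $\Delta$ approach each other or when the data approach the non-regular set.

Regularity cannot be dropped. In the forward direction $N=U=L_x=0$ and $H_+=H_-$. The data then depend only on $|H_+|^2+|L_z|^2$ and $\im(\bar H_+L_z)$, and in general $\sigma_L$ can vary continuously. The method also fails if all single-spin asymmetries vanish. The nonzero $\sin\phi_S$ moment found by HERMES in $\pi^+$ production \cite{hermes} shows that they do not vanish in that channel.

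\paragraph{Optimality and the beam-spin asymmetry.}
A beam polarization $P_l$ adds the term $P_l\sqrt{2\eps(1-\eps)}\,\sigma_{LT'}\sin\phi$ to the cross section on an unpolarized target \cite{ds}. In our notation $\sigma_{LT'}=\frac12\im\mathop{\rm tr}(A_x^\dagger A_0)$, or
\begin{equation}\label{LTp}
r\sigma_{LT'}=\im\big(\bar X_1Z_1+\bar X_2Z_2\big).
\end{equation}

\medskip\noindent
(B) \emph{For almost all amplitudes there are four solutions, with four different values of $\sigma_L$ and four different values of $\sigma_{LT'}$. For $\eps<1$ the beam-spin asymmetry on an unpolarized target therefore makes the separation unique.}
\medskip

Consider the algebraic example
\begin{equation}\label{ex}
a=10-5c^2,\quad b=2,\quad h=4-ic,\quad \Delta=(c^2+1)(c^2+4),
\end{equation}
for which $\sigma_U=19/4$ and $\sigma_{TT}=-5/4$. Its solutions are listed in Table~1, and each row can be checked in (\ref{sys}).

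\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
zeros of $D$&$(F_1,F_2,Y_1,Y_2)$&$\eps\sigma_L$&$r\sigma_{LT'}$\\
\hline
$i,\ 2i$&$(1-2ic,\ 1-ic,\ 1,\ 3)$&$1$&$3$\\
$-i,\ 2i$&$(5,\ 3-ic,\ 1,\ 5)/\sqrt5$&$17/5$&$3/5$\\
$i,\ -2i$&$(7+4ic,\ 5-ic,\ 1,\ 9)/\sqrt{13}$&$37/13$&$-23/13$\\
$-i,\ -2i$&$(-5+10ic,\ 7-ic,\ 1,\ 15)/5$&$37/25$&$57/25$\\
\hline
\end{tabular}
\caption{The four solutions for the example (\ref{ex}).}
\end{table}

To pass to general amplitudes, use as parameters $X_1,Z_1,Y_1,Y_2$ and the zeros $c_1,c_2$ of $D$. The linear polynomial $F_2$ is fixed by
\[
F_2(c_j)=Y_1Y_2(1-c_j^2)/F_1(c_j),\qquad j=1,2.
\]
This rational parametrization covers all amplitudes outside a proper algebraic subset. The four factors $D$ arise by conjugating neither, one or both of the $c_j$. By (\ref{sol}), the four values of $\sigma_L$ and of $\sigma_{LT'}$ are rational functions of the real and imaginary parts of the parameters. Their pairwise differences are defined and nonzero at the first row of Table~1. They can therefore vanish only on a set of measure zero, which proves (B).

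\medskip\noindent
(C) \emph{For almost all amplitudes, any nine of the ten functions in (\ref{xs}) are compatible with a whole interval of values of $\sigma_L$.}
\medskip

Expanding the squares and using (\ref{LT})--(\ref{sys}), one finds the identity
\begin{align}\label{sos}
&|X_1+(2+i)Y_1|^2+|Z_1+(1+i)Y_1|^2+|X_2+Z_2+(2-i)Y_2|^2+|Z_2-Y_2|^2\nonumber\\
&\quad=15\sigma_U-11\sigma_{TT}+r\sigma_{LT}+2r\lambda_1+8\lambda_2\nonumber\\
&\qquad\ -n_0+rn_1^++3rn_1^-+5n_2^++3n_2^--12\eps\sigma_L .
\end{align}
The left side vanishes, together with its differential, at
\[
Y_1=Y_2=1,\qquad F_1=-(2+i)c-1-i,\qquad F_2=(i-3)c+1 .
\]
At this point $h=(2i-5)c+i$ has a non-real zero. The polynomial $D=(8+i)c^2+(2+i)(c-1)$ has two distinct zeros and shares none with $\bar D$. Fix the row phases by $Y_1,Y_2>0$. By (A), the polynomial map from the remaining ten real parameters to the ten structure functions has an analytic local inverse here. By (\ref{sos}), the partial derivatives of $12\eps\sigma_L$ with respect to the structure functions are the ten coefficients on the right side, and none is zero. By Cramer's rule these derivatives are rational functions of the parameters. They are thus defined and nonzero almost everywhere. Varying the omitted function with the other nine fixed proves (C).

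\paragraph{Transversity effects.}
In the handbag model \cite{gol,gk,dkps} the transverse amplitudes are
\begin{gather}\label{hb}
\M_{0-,++}\propto\sqrt{1-\xi^2}\,\langle H_T\rangle,\qquad \M_{0-,-+}=0,\nonumber\\
\M_{0+,++}=\M_{0+,-+}\propto-\frac{\sqrt{-t'}}{4m}\langle\bar E_T\rangle .
\end{gather}
The brackets denote convolution with the hard subprocess, $\xi$ is the skewness, $m$ the nucleon mass, and $t'$ is $t$ minus its forward value. The amplitude $\M_{0-,0+}$ gives $\langle\widetilde E\rangle$, including any meson pole, and $\M_{0+,0+}$ then gives $\langle\widetilde H\rangle$.

Some such assumption is needed to isolate $\bar E_T$. By (\ref{XYZ}), $N=i(Y_1+Y_2)/2$. The relative phase of the rows of $T$ cannot be measured without recoil polarimetry \cite{ddg,tiator}. Each solution in (A) therefore allows every value of $2|N|$ between $\big||Y_1|-|Y_2|\big|$ and $|Y_1|+|Y_2|$, and a Rosenbluth separation would not narrow this range.

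From (\ref{hb}) we use only $U=0$ and $H_+=H_-\equiv H$. What follows is thus independent of the GPD parametrization, the meson wave function and the treatment of end-point singularities.

\medskip\noindent
(D) \emph{For almost all amplitudes with the spin structure (\ref{hb}), the unpolarized-beam data determine $N,H,L_x,L_z$ uniquely within this class, up to a common phase.}
\medskip

Put $[x,y]=\im(\bar xy)$. Inserting (\ref{XYZ}) in (\ref{sys}) gives
\begin{align*}
\tfrac12(a+b)&=s^2|N|^2+|H|^2+|L_x|^2+|L_z|^2-2c\re(\bar HL_x),\\
\tfrac12(a-b)&=2s^2[N,H]-2[L_z,L_x]-2c[H,L_z],\\
h&=-2[N,L_z]-2[H,L_x]+2i\big([N,L_x]-[H,L_z]-c[N,H]\big).
\end{align*}
Comparison with (\ref{data}) yields $\lambda_2=n_2^+=0$ and $|N|^2=-2\sigma_{TT}$. Choose the common phase so that $N>0$. Six more quantities are then measured:
\begin{align}
p&\equiv\im H=n_2^-/N,& q&\equiv\im L_x=-rn_1^+/N,\nonumber\\
\alpha&\equiv[H,L_z]=\tfrac r2(n_1^--n_1^+),&
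\beta&\equiv[L_z,L_x]=\tfrac12(n_2^--n_0),\nonumber\\
\gamma&\equiv N\im L_z+[H,L_x]=-\tfrac r2\lambda_1,&
\rho&\equiv\re(\bar HL_x)=-\tfrac r2\sigma_{LT}.
\end{align}
We assume $pq(\alpha q+\beta p)\ne0$, and take $u=[H,L_x]$ and $w=q\re H$ as unknowns.

Any three complex numbers obey $[x,y]z+[y,z]x+[z,x]y=0$. Hence $uL_z=\alpha L_x+\beta H$, and we take the imaginary part of this relation. We also have $p\re L_x=w-u$ and $\re H\,\re L_x=\rho-pq$. The result is two quadratic equations,
\begin{equation}\label{quad}
u(\gamma-u)=N(\alpha q+\beta p),\qquad w(w-u)=pq(\rho-pq).
\end{equation}
They give at most four candidates,
\begin{equation}\label{cand}
H=\frac wq+ip,\qquad L_x=\frac{w-u}{p}+iq,\qquad L_z=\frac{\alpha L_x+\beta H}{u}.
\end{equation}
The unseparated cross section has not yet been used. It requires
\begin{equation}\label{sum}
\sigma_U+\sigma_{TT}=|H|^2+|L_x|^2+|L_z|^2 .
\end{equation}
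With (\ref{cand}), the right side is a rational function of the real variables $u,w$. Let $S_1,\dots,S_4$ be its values at the four roots of (\ref{quad}), real or not. The product $\prod_{i<j}(S_i-S_j)^2$ is symmetric in the roots of each quadratic. It is therefore a rational function of the real and imaginary parts of the true amplitudes.

Take $N=1$, $H=L_z=-1+i$ and $L_x=-6+i$. Then $p=q=1$, $\alpha=0$, $\beta=5$, $\gamma=6$ and $\rho=7$. The roots are $(u,w)=(5,-1)$, $(5,6)$, $(1,-2)$, $(1,3)$, with $S_i=41$, $76$, $140$, $265$. The product is nonzero here, and hence almost everywhere. Only the true candidate then satisfies (\ref{sum}), which proves (D).

Within the model the separation is thus unique even at $\eps=1$:
\begin{equation}
\sigma_T=|H|^2+\tfrac12N^2,\qquad \eps\sigma_L=|L_x|^2+|L_z|^2 .
\end{equation}
The requirement that one real candidate obey (\ref{sum}) is a parameter-free test of (\ref{hb}), in addition to the vanishing of $\lambda_2$ and $n_2^+$.

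\paragraph{Kaon production.}
In the $K^+\Lambda$ channel the weak decay measures the hyperon polarization $\vec P$ \cite{clas}. Take both beam and target unpolarized. The matrix $2\pi(d\sigma/d\phi)(1+\vec P\cdot\vec\tau)$ is given by (\ref{Oe}) with each product $A_i^\dagger A_j$ replaced by $A_jA_i^\dagger$. The same rescaling of harmonics turns it into $TT^\dagger=R_0+\vec R\cdot\vec\tau$. Define
\begin{equation}
a=R_0-R_y,\qquad b=R_0+R_y,\qquad sh=R_z-iR_x .
\end{equation}
By (\ref{T}), these polynomials obey (\ref{sys}) with $Y_1$ and $Y_2$ interchanged. The unobservable phases are now those of the columns of $T$. The interchange leaves (\ref{LT}), (\ref{Delta}) and (\ref{LTp}) unchanged, so (A) and (B) carry over, with the same formula (\ref{main}). The $\phi$ dependence of the cross section and of the induced $\Lambda$ polarization thus fixes $\sigma_L$ and $\sigma_T$ up to four values, with no polarized particle in the initial state. The same applies to pions if a recoil polarimeter is used.

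\section{Conclusion}

We have solved the problem of recovering the amplitudes of pseudoscalar meson leptoproduction from unpolarized-beam data at one energy. For regular data, the ten target or recoil structure functions give $\sigma_L$ and $\sigma_T$ through Eq.~(\ref{main}), with at most four solutions. Generically there are exactly four, all ten functions are needed, and one beam-spin asymmetry selects the physical solution. The conditions $\sigma_U>\sigma_{TT}$ and $\Delta\ge0$ on the whole real axis are the complete constraints on such data.

If the amplitudes have the spin structure of the handbag model, the solution is generically unique without beam polarization. It yields $\langle H_T\rangle$, $\langle\bar E_T\rangle$, $\langle\widetilde H\rangle$ and $\langle\widetilde E\rangle$ with their relative phases. The values of $\sigma_L$ and $\sigma_T$ predicted in \cite{gol} can therefore be tested at energies where $\eps$ cannot be varied appreciably.

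We have not analyzed data or estimated the luminosity required. An application needs narrow bins away from the exact forward direction and measurable single-spin asymmetries. The separation itself is model independent, while the attribution of $\sigma_T$ to transversity GPDs still rests on the handbag approach.

\end{document}
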